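# Balancing Two Opinions on Networks of Bounded Treewidth: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2-Opinion Target Set Selection, two opinions spread through a network by a threshold rule. One adds a few seeds so that the process stabilizes within $\mathcal T$ rounds and leaves nobody with exactly one opinion. Knop, Schierreich, and Suchý proved that the problem can be solved in $(\mathcal T\cdot f_{\max}+1)^{O(\omega)}\cdot n$ time, where $f_{\max}$ is the largest threshold and $\omega$ is the treewidth.

We give a short proof of their theorem with the same bound. Instead of guessing when an agent gains each opinion, we guess when her neighborhood reaches each of her thresholds. Each such guess is verified by two counts, however the opinions interact, and a single recurrence then solves the problem. Their results for treedepth and vertex integrity follow as by-products.

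## 1. Introduction

Threshold processes are a standard model of influence in social networks. Some agents hold an opinion at the start, and any other agent adopts it once enough of her neighbors have done so. Target Set Selection (TSS) asks for a small initial set from which the opinion reaches everyone [10].

When two opinions circulate, one may instead want every agent who meets one of them to meet the other as well [8]. Knop, Schierreich, and Suchý [11] introduced a threshold model for this goal. In their model, holding one opinion changes an agent's threshold for the other, so the outcome depends on the exact timing of events.

**The Model.** An instance of 2-Opinion Target Set Selection (2OTSS) consists of a graph $G=(V,E)$, seed sets $S_a,S_b\subseteq V$, thresholds $f_1,f_2\colon V\to\{0,1,2,\dots\}$, a number of rounds $\mathcal T\ge1$, and a budget $B$. Throughout, $c$ ranges over the opinions $a,b$.

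Given additional seed sets $T_a,T_b\subseteq V$, let $O^t(v)$ be the set of opinions of $v$ after round $t$, and let $d_c^t(v)$ be the number of neighbors $u$ of $v$ with $c\in O^t(u)$. The *activation process* starts with $O^0(v)=\{c\mid v\in S_c\cup T_c\}$ and continues by

$$
O^{t+1}(v)=O^t(v)\cup\{c\mid d_c^t(v)\ge f_j(v)\},\qquad
j=\begin{cases}1&\text{if }O^t(v)=\emptyset,\\2&\text{otherwise.}\end{cases}
\tag{1}
$$

The pair $(T_a,T_b)$ is a *solution* if $O^{\mathcal T}(v)=O^{\mathcal T+1}(v)\in\{\emptyset,\{a,b\}\}$ for all $v$. The question is whether some solution has *size* $|T_a|+|T_b|\le B$. This is the definition of [11] written vertex by vertex: their set $P_c^t$ is $\{v\mid c\in O^t(v)\}$.

### 1.1. Our Contribution

We reprove the main algorithmic theorem of [11]: 2OTSS is fixed-parameter tractable for the treewidth, the number of rounds, and the maximum threshold combined (Theorem 1). We obtain the same running time and assume no relation between $f_1$ and $f_2$.

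The original proof records the rounds in which an agent gains the two opinions. To verify these rounds, one must know which threshold is in force at which moment, and this leads to ten cases up to symmetry. The proof also defines a modified activation process on subgraphs. It compares such processes across the node types of a nice tree decomposition in four lemmas, which contain nine claims.

We record, for each opinion $c$ and each threshold $f_j(v)$, the first round in which $d_c^t(v)$ reaches $f_j(v)$, *whether or not that threshold is in force*. This has two effects.

- The agent's whole history can be computed from her initial opinions and these four numbers. The interaction of the opinions is simulated, so it needs no verification.
- A nondecreasing sequence crosses a given level at most once. Each number is therefore verified by one count just before the crossing and one count at it.

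The case analysis disappears. So does the modified process, because the dynamics is removed (Lemma 1) before the tree decomposition is used (Lemma 2). The whole proof consists of Sections 3 and 4.1, and its only external ingredient is an algorithm that finds a tree decomposition.

The remaining sections contain by-products. We recover the algorithm of [11] for treedepth and maximum threshold. For vertex integrity $k$, we improve the dependence on the parameter from $k^{O(k^8)}$ to $k^{O(k^2)}$. We do not revisit the hardness results of [11].

### 1.2. Related Work

**Target Set Selection.** Ben-Zwi et al. [2] solved TSS in $n^{O(\omega)}$ time by storing activation orders and threshold vectors for the vertices of a bag. Cicalese et al. [5] studied the variant with a bounded number of rounds. For two opinions, the proof in [11] is the only earlier proof of Theorem 1 that we know of.

**Static Descriptions of Diffusion.** Altarelli et al. [1] wrote the one-opinion process as a system of local constraints on activation times. Goles et al. [9] used locally valid vertex histories for general freezing automata networks of bounded treewidth and bounded degree.

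**Comparison with our Proof.** Replacing a process by local constraints is thus a known idea. Adding up truncated neighbor counts along a tree decomposition is also standard; see Telle and Proskurowski [13] and the partial neighborhood systems of Bonomo-Braberman and Gonzalez [4]. Our final recurrence is ordinary dynamic programming on a tree [3]. We prove these steps in full but claim no novelty for them. What we add is the use of crossing times as labels. With one opinion they are essentially activation times, but with two interacting opinions they are different and much easier to check.

## 2. Preliminaries

**Graph Theory.** Graphs are simple and undirected, and $n=|V|$. For $A\subseteq V$, we write $G[A]$ for the induced subgraph and $N(A)$ for the set of vertices outside $A$ that have a neighbor in $A$. The largest value of $f_1$ and $f_2$ is denoted by $f_{\max}$.

**Treewidth.** A *tree decomposition* of $G$ is a rooted tree with a *bag* $\beta(x)\subseteq V$ at each node $x$. Both ends of every edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *width* is the largest bag size minus one, and the *treewidth* of $G$ is the least possible width. As usual, a bound $\omega$ on the treewidth is taken to be at least $1$. A graph of treewidth at most $\omega$ has at most $\omega n$ edges.

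Korhonen [12] showed that, given a graph of treewidth at most $\omega$, a tree decomposition of width at most $2\omega+1$ can be computed in $2^{O(\omega)}n$ time. In particular, it has at most $2^{O(\omega)}n$ nodes. We may assume that each node has at most two children, since replacing nodes with more children by paths of copies at most doubles the number of nodes.

**Treedepth and Vertex Integrity.** These parameters are used only in Sections 4.2 and 4.3. The *treedepth* $\operatorname{td}(G)$ is $0$ for the empty graph, $1+\min_v\operatorname{td}(G-v)$ for a nonempty connected graph, and the maximum over the components otherwise. It is an upper bound on the treewidth. The *vertex integrity* is the least $k$ such that deleting some set of at most $k$ vertices, called a *modulator*, leaves only components with at most $k$ vertices.

## 3. Basic Observations

In this section, we replace the activation process by a labeling problem. Nothing here depends on the structure of $G$.

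A *label* of a vertex $v$ consists of a set $\widehat O^0(v)\subseteq\{a,b\}$ and four *crossing times*

$$
\tau_{c,j}(v)\in\{0,\dots,\mathcal T+1\},\qquad c\in\{a,b\},\ j\in\{1,2\}.
$$

The number $\tau_{c,j}(v)$ is a guess for the first $t\le\mathcal T$ with $d_c^t(v)\ge f_j(v)$, and the value $\mathcal T+1$ means that there is none. Running rule (1) on these guesses gives the *history* of the label. For $t=0,\dots,\mathcal T$, let

$$
\widehat O^{t+1}(v)=\widehat O^t(v)\cup\{c\mid t\ge\tau_{c,j}(v)\},\qquad
j=\begin{cases}1&\text{if }\widehat O^t(v)=\emptyset,\\2&\text{otherwise.}\end{cases}
\tag{2}
$$

The label is *valid* if $\widehat O^0(v)\supseteq\{c\mid v\in S_c\}$ and $\widehat O^{\mathcal T}(v)=\widehat O^{\mathcal T+1}(v)\in\{\emptyset,\{a,b\}\}$. Its *cost* is the number of opinions $c\in\widehat O^0(v)$ with $v\notin S_c$. None of these notions depends on the labels of other vertices.

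A *labeling* gives each vertex a valid label, and its cost is the sum of their costs. Let $\widehat d_c^{\,t}(v)$ be the number of neighbors $u$ of $v$ with $c\in\widehat O^t(u)$. A *test* of $v$ is a triple $(c,j,t)$ with

$$
t\in\{\tau_{c,j}(v)-1,\ \tau_{c,j}(v)\}\cap\{0,\dots,\mathcal T\}.
$$

Thus each vertex has at most eight tests, all determined by its own label. The test is *passed* if

$$
\widehat d_c^{\,t}(v)\ge f_j(v)\iff t\ge\tau_{c,j}(v).
\tag{3}
$$

A labeling is *consistent* if all tests of all vertices are passed.

**Lemma 1.** *The minimum size of a solution equals the minimum cost of a consistent labeling.*

*Proof.* Opinions are never lost in (1) or (2), so both $d_c^t(v)$ and $\widehat d_c^{\,t}(v)$ are nondecreasing in $t$.

Take a consistent labeling, fix $v,c,j$, and write $\tau=\tau_{c,j}(v)$. If $0\le t<\tau$, then the test at $\tau-1$ gives $\widehat d_c^{\,t}(v)\le\widehat d_c^{\,\tau-1}(v)<f_j(v)$. If $\tau\le t\le\mathcal T$, then the test at $\tau$ gives $\widehat d_c^{\,t}(v)\ge\widehat d_c^{\,\tau}(v)\ge f_j(v)$. Hence (3) holds for every $t\in\{0,\dots,\mathcal T\}$.

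Substituting (3) into (2) shows that the histories obey rule (1). Up to round $\mathcal T+1$, they therefore form the activation process for the sets $T_c=\{v\notin S_c\mid c\in\widehat O^0(v)\}$. Since the labels are valid, $(T_a,T_b)$ is a solution. Its size is the cost of the labeling.

Conversely, take a solution and its process. Put $\widehat O^0=O^0$. Let $\tau_{c,j}(v)$ be the first $t\le\mathcal T$ with $d_c^t(v)\ge f_j(v)$, or $\mathcal T+1$ if there is none. By monotonicity, for every $t\le\mathcal T$ we have $d_c^t(v)\ge f_j(v)$ if and only if $t\ge\tau_{c,j}(v)$. Substituting this into (1) gives (2), so $\widehat O^t=O^t$ for all $t\le\mathcal T+1$. Thus the labels are valid, $\widehat d=d$, and every test is passed. The cost is at most $|T_a|+|T_b|$. ∎

## 4. Positive Results

### 4.1. Treewidth, Number of Rounds, and Maximum Threshold

**Theorem 1** (Knop, Schierreich, and Suchý [11]). *On graphs of treewidth at most $\omega$, 2OTSS is solvable in $(\mathcal T\cdot f_{\max}+1)^{O(\omega)}\cdot n$ time.*

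By Lemma 1, it suffices to compute the minimum cost of a consistent labeling. A test of $v$ is a sum over the edges at $v$, and we evaluate this sum along the bags that contain $v$.

Fix a tree decomposition as in Section 2. The *home* of a vertex is the highest node whose bag contains it. The ends of an edge share a bag, so both their homes lie on the path from that bag to the root. The lower of these two homes is the *home* of the edge. By the subtree property, its bag contains both ends.

A *pattern* at a node $x$ gives each $v\in\beta(x)$ a valid label and, for each test $e$ of that label, a counter $s_x(v,e)\in\{0,\dots,f_{\max}\}$. The *cost* of the pattern is the total cost of the labels of the vertices with home $x$.

Patterns at $x$ and at its children *fit* if the following conditions hold for every $v\in\beta(x)$ and every test $e=(c,j,t)$ of $v$. Here $y$ ranges over the children of $x$ with $v\in\beta(y)$.

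1. The vertex $v$ has the same label at each $y$ as at $x$.
2. If $m$ is the number of edges $\{u,v\}$ with home $x$ and $c\in\widehat O^t(u)$, then
$$
s_x(v,e)=\min\Big\{f_{\max},\ m+\sum_y s_y(v,e)\Big\}.
$$
3. If $x$ is the home of $v$, then $s_x(v,e)\ge f_j(v)\iff t\ge\tau_{c,j}(v)$.

**Lemma 2.** *There is a cost-preserving bijection between consistent labelings and choices of one pattern per node that fit at every node.*

*Proof.* The nodes whose bags contain $v$ form a subtree rooted at the home of $v$. Hence Condition 1 says precisely that all labels come from a single labeling of $G$. Each vertex has one home, so the total cost of the patterns is the cost of this labeling.

Given the labeling, Condition 2 determines all counters from the leaves upwards. For a test $e=(c,j,t)$ of $v$, it adds up the numbers $m$ over the subtree of $v$. Every edge at $v$ has its home in this subtree, so these numbers sum to $\widehat d_c^{\,t}(v)$. Truncating partial sums of nonnegative numbers at $f_{\max}$ does not change the truncated total. The counter at the home of $v$ is therefore $\min\{f_{\max},\widehat d_c^{\,t}(v)\}$. Since $f_j(v)\le f_{\max}$, Condition 3 is equivalent to (3). ∎

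*Proof of Theorem 1.* If $f_{\max}=0$, then every agent has both opinions after the first round, and $(\emptyset,\emptyset)$ is a solution. So assume that $f_{\max}\ge1$, and put $q=\mathcal T\cdot f_{\max}+1\ge2$.

For each node $x$, from the leaves upwards, and each pattern $p$ at $x$, compute

$$
\operatorname{DP}_x[p]=\operatorname{cost}(p)+\min\sum_{y\text{ a child of }x}\operatorname{DP}_y[p_y].
$$

The minimum ranges over the choices of patterns $p_y$ at the children that fit with $p$, and it is $\infty$ if there is no such choice. At a leaf, the minimum is thus $0$ if $p$ satisfies Conditions 2 and 3, and $\infty$ otherwise.

Once the patterns $p_y$ are fixed, the choices below different children are independent. By induction, $\operatorname{DP}_x[p]$ is the least total cost of patterns at $x$ and its descendants that fit at all these nodes and use $p$ at $x$. By Lemmas 1 and 2, the smallest entry at the root is the minimum size of a solution. We compare it with $B$.

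A vertex has at most $4(\mathcal T+2)^4$ labels, each with at most $(f_{\max}+1)^8$ choices of counters. Since $4\le q^2$, $\mathcal T+2\le q^2$, and $f_{\max}+1\le q$, a node has at most $q^{18(2\omega+2)}$ patterns. At each node we try all combinations of patterns for the node and its at most two children. Checking one combination takes time polynomial in $\omega$ and $\mathcal T$, so each node takes $q^{O(\omega)}$ time.

There are at most $2^{O(\omega)}n$ nodes, and the decomposition and the homes are found in $2^{O(\omega)}n$ time. The total is $q^{O(\omega)}n$. ∎

At most $2n$ opinions are ever gained, and every degree is less than $n$. We may therefore cap $\mathcal T$ at $2n$ and the thresholds at $n$, which gives the following.

**Corollary 1** ([11]). *On graphs of treewidth at most $\omega$, 2OTSS is solvable in $n^{O(\omega)}$ time.*

### 4.2. Treedepth and Maximum Threshold

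The next bound was obtained in [11] through walks in a graph with loops. We give a direct induction.

**Lemma 3.** *If $\operatorname{td}(G)\le\delta$, then every activation process is constant from round $3^\delta-1$ on.*

*Proof.* Call a set *quiet* in round $t\ge1$ if $O^t$ and $O^{t-1}$ agree on it. By (1), if $A\cup N(A)$ is quiet in some round, then $A$ is quiet in the next round.

We claim that if $\operatorname{td}(G[A])\le i$ and $N(A)$ is quiet in $3^i$ consecutive rounds, then $A$ is quiet in the last of them. The lemma follows by taking $A=V$ and the rounds $1,\dots,3^\delta$.

For $i=0$, the set $A$ is empty. For $i\ge1$, we treat the components of $G[A]$ separately, so we may assume that $\operatorname{td}(G[A]-v)\le i-1$ for some $v\in A$. Split the rounds into three blocks of length $3^{i-1}$. The vertex $v$ changes at most twice, so it is quiet throughout one block. By induction, $A\setminus\{v\}$ is quiet in the last round of that block, and hence so is $A$. It then stays quiet for as long as $N(A)$ does. ∎

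Replacing $\mathcal T$ by $\min\{\mathcal T,3^\delta\}$ in Theorem 1 now gives the following.

**Corollary 2** ([11]). *Given $\delta\ge\operatorname{td}(G)$, 2OTSS is solvable in $(3^\delta\cdot f_{\max}+1)^{O(\delta)}\cdot n$ time.*

### 4.3. Vertex Integrity

Following [11], we guess the behavior of a modulator and solve the rest by $N$-fold integer programming. Lemma 1 makes the program small.

An *$N$-fold integer program* minimizes a linear function of bounded integer variables, which are divided into bricks of equal size. There are $r$ linking equations on all variables and $s$ local equations on each brick. Their coefficients are integers of absolute value at most $\Delta$ and may differ between bricks. Eisenbrand, Hunkenschröder, and Klein [7] solve such a program in time $(rs\Delta)^{O(r^2s+rs^2)}$ times a polynomial in its encoding length.

**Theorem 2.** *On graphs of vertex integrity at most $k$, where $k\ge2$, 2OTSS is solvable in $k^{O(k^2)}\cdot n^{O(1)}$ time.*

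*Proof.* A modulator meets every connected set of $k+1$ vertices, so standard branching finds a modulator $U$ in $(k+1)^kn^{O(1)}$ time (cf. [6]). Cap the thresholds at $n$. Since $\operatorname{td}(G)\le2k$, Lemma 3 lets us assume that $\mathcal T\le9^k$. Each vertex then has $2^{O(k)}$ labels, and we try all $2^{O(k^2)}$ choices of valid labels on $U$.

For each component $C$ of $G-U$, list the choices of valid labels on $C$ under which all tests of vertices in $C$ are passed. This depends only on the labels in $C\cup U$, and the list has at most $2^{O(k^2)}$ entries. The brick of $C$ has one binary variable per entry, and its local equation says that these variables sum to $1$.

For a test $(c,j,t)$ of $u\in U$, the count $\widehat d_c^{\,t}(u)$ is a constant plus a linear form with coefficients in $\{0,\dots,k\}$. The test is therefore one linear inequality. We turn it into a linking equation using a slack variable in $\{0,\dots,n\}$. The slack variables form one more brick with a trivial local equation, and we pad all bricks to equal size with variables fixed to $0$.

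Feasible points correspond to consistent labelings that extend the guess, and their cost is linear in the variables up to a constant. We have $r\le8k$, $s=1$, and $\Delta\le k$, so each program is solved in $k^{O(k^2)}n^{O(1)}$ time. By Lemma 1, the least cost over all guesses is the minimum size of a solution. ∎

A vertex cover or a 3-path vertex cover leaves components with at most two vertices, so Theorem 2 also applies to these two parameters.

## 5. Model Variations

The proof of Lemma 1 uses only two properties of rule (1). Opinions are never lost, and the next state of $v$ is determined by its current state and the four truth values of $d_c^t(v)\ge f_j(v)$. For any rule with these properties, we obtain the analogue of (2) by replacing each truth value with that of $t\ge\tau_{c,j}(v)$. The rest of the proof of Theorem 1 is unchanged.

This covers the variant of [11] in which an agent takes only her preferred opinion when both pass her first threshold at once. Opinion-specific thresholds are covered by writing $f_{c,j}$ in place of $f_j$.

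## 6. Conclusions

Labeling agents by crossing times turns 2OTSS into a static problem with at most eight counting constraints per vertex, which one recurrence solves on a tree decomposition. We have made no attempt to optimize the constant in the exponent of Theorem 1, and it would be interesting to determine its best value.
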